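# Walrasian Limits of Large Bargaining Markets with Discounting, Many Goods and Private Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gale (1986) and McLennan and Sonnenschein (1991) showed that pairwise bargaining in a large exchange economy produces Walrasian allocations if waiting is costless. We show that the steady-state conclusion survives discounting. Agents meet at random, trade bundles of divisible goods repeatedly, may go short while in the market, and choose when to leave and consume. If single trades are bounded, a steady-state equilibrium exists for all discount factors. As the discount factors tend to one, at arbitrary relative speeds, the cost of delay vanishes and every limit allocation is Walrasian. Preferences are smooth but need not be convex, and both preferences and holdings may be private information.

*Key Words:* dynamic matching and bargaining, discounting, Walrasian equilibrium, steady state, private information, existence of equilibrium

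## 1. Introduction

The standard strategic account of Walrasian equilibrium is due to Gale (1986). A continuum of agents meet in pairs, propose trades to one another, and eventually leave to consume. Nobody announces prices, yet the outcome is Walrasian. McLennan and Sonnenschein (1991) proved the corresponding theorem for the steady state of a market with a constant inflow of agents. Osborne and Rubinstein (1990, Chapter 8) simplified the argument, and Dagan, Serrano and Volij (2000) and Kunimoto and Serrano (2004) weakened the assumptions on preferences.

In all of these theorems, an agent does not care how long she waits. Whether they describe markets in which waiting is cheap, rather than free, is a separate question. It has been answered for markets of buyers and sellers with transferable utility, each of whom trades one unit once; see Gale (1987), Satterthwaite and Shneyerov (2007, 2008), Shneyerov and Wong (2010) and Lauermann (2013). To our knowledge, it has remained open for exchange economies with many divisible goods, income effects and repeated trade.

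We answer the question for steady-state markets. Theorem 1 gives existence of equilibrium with discounting. Theorem 2 shows that equilibrium allocations approach the Walrasian set as discounting vanishes. The model has six main features.

1. *Flows as the benchmark.* The relevant Walrasian economy consists of one entering cohort, as Gale (1987) argued in response to Rubinstein and Wolinsky (1985).
2. *Voluntary departure.* There is no exogenous exit and no limit on the number of trades. The size of the market is endogenous.
3. *Unequal patience.* Discount factors may differ across types, and the ratios of discount rates may be unbounded.
4. *Public or private information.* Partners see either each other's preferences and holdings, or neither.
5. *Nonconvex preferences.* We assume neither convexity of preferences nor risk aversion.
6. *Short sales.* As in McLennan and Sonnenschein, holdings may be negative while an agent is in the market. She cannot leave in debt.

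Strategies are stationary. With public information, we also require continuation values to be continuous and increasing in holdings, but we assume no uniformity as the discount factors vary. Our results do not cover Gale's original nonstationary market without short sales.

The convergence proof has three steps.

1. We find strictly positive prices at which the profit available in one period is at most a constant times the discount rate.
2. We deduce that at least half of the agents accept small trades on nearly linear terms, however far they are from leaving.
3. We show that many small trades let every entrant attain her Walrasian utility at a common price vector.

The use of many small trades is Gale's idea. The second step bounds a value function from below by copying an optimal plan, in the manner of Benveniste and Scheinkman (1979). Its effect is that a deviating agent no longer has to wait for partners who are about to consume.

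## 2. Obstacles in the Existing Arguments

### 2.1. Costless Waiting

The arguments of Gale and of McLennan and Sonnenschein rely on agents who are about to leave. Such an agent accepts any trade that raises her utility. Without discounting, it is enough that these agents have positive mass, since a deviator can wait for as many of them as she needs.

In a steady state, the fraction of agents who leave in a given period is the reciprocal of the mean stay. With discount factor $\delta$, individual rationality only bounds the mean stay by a multiple of $1/(1-\delta)$. If stays are that long, a deviator meets only a bounded discounted number of departing agents, however patient she is.

### 2.2. Single Transactions

When each agent trades once, her continuation value is a number attached to her type. With repeated trade, it is a function of her holdings, and it both determines and depends on the trades that others accept. Kinks in this function act as bid-ask spreads. Smoothness of utility does not immediately exclude them.

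Other models with divisible goods avoid this issue in different ways. Yildiz (2003) and Dávila and Eeckhout (2008) study two agents whose offers specify prices. Gale (2000) studies large finite markets under a continuity hypothesis on the sequence of equilibria. Golosov, Lorenzoni and Tsyvinski (2014) study long-run efficiency when trade ends at an exogenous random date.

## 3. An Example of Persistent Delay

The difficulty in Section 2.1 does arise when trade is restricted.

**Example 1.** There are two goods and two types, with inflows $2/3$ and $1/3$ and endowments $(4,1)$ and $(1,4)$. Both types have utility $\sqrt{x_1x_2}/(1+\sqrt{x_1x_2})$ and discount factor $\delta$. Everyone is matched in every period. Suppose that only one trade is allowed: two agents of different types may split their endowments equally and leave. This raises each one's utility from $2/3$ to $5/7$.

Let $\beta=14(1-\delta)/\delta$, and suppose that $\beta<1/2$. Let the stocks of the two types be $1/(3\beta)$ and $1/(3(1-\beta))$. A type 1 agent then meets a type 2 agent with probability $\beta$. She is indifferent about staying, because
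$$\tfrac23=\delta\left[\beta\cdot\tfrac57+(1-\beta)\cdot\tfrac23\right].$$
Type 2 agents strictly prefer to stay until they trade. The stocks are stationary if type 1 agents who have not traded leave with probability $\beta/(1-\beta)$.

The fraction of the market that leaves in a period is $3\beta(1-\beta)$. The expected discounted number of future meetings with departing agents is therefore at most $42$, for every $\delta$. Half of the type 1 agents trade, but their payoff tends to the autarky level $2/3$. Their gains are spent on waiting.

Theorem 2 shows that such queues cannot persist when the terms and the size of trades are negotiable.

## 4. The Bargaining Model

We write $|x|$ for the maximum norm on $\mathbb R^\ell$, $|x|_1$ for the sum norm, $\mathbf 1=(1,\dots,1)$, and $\Delta$ for the unit simplex in $\mathbb R^\ell_+$.

**Definition 4.1.** An *economy* consists of a finite set $K$ of types and, for each $k\in K$:

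- (i) an inflow $\nu_k>0$, with $\sum_k\nu_k=1$;
- (ii) an endowment $\omega_k\in\mathbb R^\ell_{++}$;
- (iii) a utility function $u_k:\mathbb R^\ell_+\to[0,1]$, extended by zero to $\mathbb R^\ell$.

Let $\bar\omega=\sum_k\nu_k\omega_k$. An agent's *state* is her type and holdings, $s=(k,x)\in S=K\times\mathbb R^\ell$. We write $s+z=(k,x+z)$ and $u(s)=u_k(x)$. The distribution of entrants' states is $\nu$.

A probability $\rho$ on $S$ is *Walrasian* if it gives mass $\nu_k$ to type $k$, satisfies $\int x\,d\rho=\bar\omega$, and admits a price vector $q\gg0$ such that, for $\rho$-almost every $(k,x)$, the bundle $x$ maximizes $u_k$ on $\{y\ge0:q\cdot y\le q\cdot\omega_k\}$.

**Definition 4.2.** Fix $\lambda\in(0,1/2]$, $B\in(0,\infty]$ and discount factors $\delta_k\in(0,1)$. Let $Z=\{z\in\mathbb R^\ell:|z|\le B\}$. Each period of the *market* has four stages.

- (i) A cohort $\nu$ enters.
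- (ii) Each agent becomes a proposer with probability $\lambda$, becomes a responder with probability $\lambda$, and is otherwise unmatched. Her partner is an independent draw from the market.
- (iii) The proposer, in state $s$, offers some $z\in Z$. If the responder, in state $s'$, accepts, their states become $s+z$ and $s'-z$.
- (iv) Each agent with nonnegative holdings may leave.

An agent who leaves with $x$ at the end of her $\tau$-th period receives $\delta_k^{\tau-1}u_k(x)$. An agent who never leaves receives $0$.

In the *public regime*, partners observe each other's states. In the *private regime*, they do not, and the proposer may attach to her offer an unverifiable claim about her state.

A *strategy profile* gives the probabilities of offers, claims, acceptance and departure as Borel functions of the agent's state and of what she observes in the current meeting. Fix a profile and a distribution $\mu$ of partners' states. We use the following notation.

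- $Q(s,\cdot)$ is the law of the agent's state at the start of the next period. Its missing mass is the probability of departure.
- $V(s)$ is her expected payoff before stage (ii), and $W(s)$ is her expected payoff before stage (iv). Both are discounted to the current period.
- $\rho$ is the law of the state in which a random entrant leaves.

We call $W$ *regular* if it is continuous and nondecreasing in holdings, and $W(s+z)>W(s)$ whenever $W(s)>0$, $z\ge0$ and $z\ne0$.

**Definition 4.3.** A *steady-state equilibrium* is a strategy profile and a distribution $\mu$ such that:

- (i) the stock $m=\sum_{t\ge0}\nu Q^t$ is finite, and $\mu=m/m(S)$;
- (ii) at no decision node, on or off the path, can an agent gain by switching to another strategy, stationary or not;
- (iii) $W$ is regular;
- (iv) $\int x\,d\rho\le\bar\omega$.

We call $\rho$ the *equilibrium allocation*.

**Remark 4.4.**

1. Condition (iv) excludes Ponzi schemes. If $B<\infty$, it follows from (i) and (ii); see Lemma A.2.
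2. In the private regime, (iii) follows from (ii) if $B<\infty$ or the utilities are uniformly continuous; see Lemma A.3. In the public regime, it is a restriction.
3. Claims can affect only the behavior of indifferent responders. They are used for existence, as in Jackson, Simon, Swinkels and Zame (2002). Theorem 2 also covers the game without claims, since claims can be ignored.

## 5. Main Results and Examples

**Assumption 1.** Each $u_k$ is continuous, vanishes on the boundary of $\mathbb R^\ell_+$, and is continuously differentiable on $\mathbb R^\ell_{++}$ with $\nabla u_k\gg0$.

Let $c=\min_ku_k(\omega_k)>0$.

**Theorem 1.** *Suppose that Assumption 1 holds and $B<\infty$. Then, in either regime and for all discount factors, the market has a steady-state equilibrium.*

Convergence requires some control of utility at very large bundles.

**Assumption 2.** At least one of the following holds.

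- (a) $B<\infty$, and for every $b>0$ and $k\in K$, the function $e^{-b|y|}\nabla u_k(y)$ is bounded on $\{u_k\ge c/2\}$.
- (b) For every $\eta>0$ there is $r>0$ such that, whenever $u_k(y)\ge c$ and $|z|\le r$,
$$u_k(y+z)-u_k(y)\ge\nabla u_k(y)\cdot z-\eta\,|\nabla u_k(y)|_1\,|z|.$$

Our main result is the following.

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold, and fix either regime. Let $\delta^n_k\to1$ for every $k$. For each $n$, take any steady-state equilibrium, with allocation $\rho^n$ and values $V^n$. Then:*

- *(i) the sequence $(\rho^n)$ is tight, and each of its weak limit points is Walrasian;*
- *(ii) along any subsequence on which $\rho^n\to\rho$, the payoff $V^n(k,\omega_k)$ converges to the utility of type $k$ under $\rho$;*
- *(iii) the stay $\tau$ of an entrant of any type $k$ satisfies $\mathbb E[(\delta_k^n)^{\tau-1}]\to1$.*

**Remark 5.1.**

1. Assumption 2(a) allows any finite bound on single trades and places no bound on curvature. It holds if marginal utilities grow at most polynomially on $\{u_k\ge c/2\}$.
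2. Assumption 2(b) is a uniform smoothness condition, in the spirit of Gale's bounded curvature. It allows $B=\infty$.
3. If the Walrasian distribution is unique, all equilibrium allocations converge to it. The limit then depends neither on relative patience, nor on $\lambda$ or $B$, nor on the information regime.

**Example 2.** Return to the economy of Example 1, and allow all trades up to some finite bound. On $\{u_k\ge c/2\}$, the product $x_1x_2$ is bounded below and $\partial u_k/\partial x_i\le1/x_i$. Marginal utilities therefore grow at most linearly, and Assumption 2(a) holds. The unique Walrasian price is proportional to $(2,3)$. By Theorems 1 and 2, equilibria exist and the cost of delay vanishes. The two types' consumptions converge in probability to $(11/4,11/6)$ and $(7/2,7/3)$.

## 6. Sketch of Proofs

Appendix A shows that an agent's expected gain from a period of trade is computed from a menu that does not depend on her state. In the private regime, this is because nobody sees her state. In the public regime, it is because responders gain nothing.

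Theorem 1 is proved in Appendix B. Suprema of discounted averages of translates of $u_k$ form a compact convex set of regular functions. We apply a fixed point theorem to a truncated market and then remove the truncation.

Theorem 2 is proved in Appendix C, in the following steps.

1. *Arbitrage is limited* (Proposition C.1). Suppose that profits far above the discount rate were available at all positive prices. The theorems of Carathéodory and Dirichlet then give a finite list of trades whose sum is nearly nonnegative and far from zero, but which barely raises continuation values. This is inconsistent with voluntary departure.
2. *Wealth does not escape* (Lemma C.2). Profit per period is at most of the order of the smallest discount rate, and stays are at most of the order of its reciprocal. Hence the average wealth in the market is bounded.
3. *Small trades are accepted* (Lemma C.3). An agent whose holdings are slightly perturbed can carry out her original plan. By the first two steps, her final bundle has a uniformly bounded exponential moment. Her value therefore has a uniformly differentiable minorant that touches it at her current holdings.
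4. *Entrants can act as price takers.* A nonvanishing fraction of the market has marginal rates of substitution near a single vector $q$. Every entrant can therefore obtain approximately her Walrasian utility at $q$. Feasibility forces $q$ to clear the market.

## 7. Concluding Remarks

In a steady-state market with short sales, a small amount of impatience has only a small effect on the outcome of decentralized bargaining. This holds with many goods, nonconvex preferences and two-sided private information.

Short sales are used when an agent carries out a plan designed for slightly different holdings. Without them, the plan may be infeasible, and we do not know whether Theorem 2 remains true. We also leave open existence when $B=\infty$, and whether regularity can be dropped in the public regime.

## Appendix A. Values and Lifetimes

Assumption 1 holds throughout the appendices. Put
$$\varepsilon=\min_k(1-\delta_k),\qquad T=\lceil\varepsilon^{-1}\log(2/c)\rceil.$$
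We write $\delta V$ for the function $(k,x)\mapsto\delta_kV(k,x)$.

### A.1. Departure and Feasibility

**Lemma A.1.** *Suppose that a profile satisfies Definition 4.3(ii) against some distribution $\mu$. Then $V\ge W=\max\{u,\delta V\}$, and almost surely no trade lowers $W$ for either party. If an agent starts a period in a state $s$ with $W(s)\ge c$, her remaining stay $\tau$ satisfies*
$$\mathbb P(\tau>jT)\le(1-c/2)^j\quad(j=0,1,\dots),\qquad \mathbb E\tau\le2T/c.$$
*She leaves in a state $s^*$ with $u(s^*)=W(s^*)\ge W(s)$.*

*Proof.* The first assertions hold because departure is chosen optimally and an agent can always offer $0$ or reject. Next,
$$c\le V(s)\le\mathbb P(\tau\le T)+(1-\varepsilon)^T\le\mathbb P(\tau\le T)+c/2.$$
Since $W$ never falls, this estimate can be repeated every $T$ periods. ∎

Entrants have $W\ge u\ge c$. In equilibrium, therefore, $\mu\{W\ge c\}=1$, and $\rho$ is a probability that gives mass $\nu_k$ to type $k$.

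**Lemma A.2.** *If $B<\infty$, conditions (i) and (ii) of Definition 4.3 imply $\int x\,d\rho=\bar\omega$.*

*Proof.* Let $P_s$ be the law of the net trade in one period of an agent in state $s$. Trades are bounded and $m$ is finite, so
$$\int x\,d\rho-\bar\omega=\int\!\!\int z\,P_s(dz)\,m(ds).$$
Proposers and responders are both drawn from $\mu$, and their net trades cancel. The right side is therefore zero. ∎

**Lemma A.3.** *In the private regime, (ii) implies (iii) if $B<\infty$ or each $u_k$ is uniformly continuous.*

*Proof.* Suppose that the optimal plan from $(k,x)$ ends after $\sigma$ further periods with total net trade $Y$. An agent in state $(k,x')$ can copy it, staying forever if she cannot leave. Hence
$$W(k,x')-W(k,x)\ge\mathbb E\big[\delta_k^\sigma\big(u_k(x'+Y)-u_k(x+Y)\big);\ \sigma<\infty\big].$$
This gives both monotonicity properties. Interchanging $x$ and $x'$ gives continuity, either by uniform continuity or because $|Y|\le B\sigma$ and large values of $\sigma$ are discounted. ∎

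### A.2. The Value Equation

Fix a regular function $W:S\to[0,1]$, a probability $\mu$ on $S$, and a probability $\gamma$ on $Z$. In an equilibrium of the private regime, $\gamma$ is the distribution of offers. In the public regime, it plays no role. Define
$$A(s')=\{z\in Z:W(s'-z)\ge W(s')\},\qquad a(z)=\mu\{s':z\in A(s')\},$$
$$f_s(z)=W(s+z)-W(s).$$

A *test function* is a bounded continuous $f:Z\to\mathbb R$ with $f(0)=0$. For such $f$, define
$$\begin{aligned}
&\text{public:}&&H_0(f)=\int\sup_{A(s')}f\;\mu(ds'),&&H(f)=\lambda H_0(f);\\
&\text{private:}&&H_0(f)=\sup_{z\in Z}a(z)f(z),&&H(f)=\lambda H_0(f)+\lambda\int f(-z)^+\gamma(dz).
\end{aligned}$$
Since $0\in A(s')$, in both regimes
$$H(f)=H(f^+),\qquad H(f)\ge\lambda a(z)f(z)\quad\text{for all }z\in Z.\tag{A.1}$$

Let $\mathcal G$ be the convex set of probabilities $G$ on $Z$ such that $\int f\,dG\le H(f)$ for every test function $f$. If $B<\infty$, then
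$$H(f)=\max_{G\in\mathcal G}\int f\,dG.\tag{A.2}$$
To attain the maximum, take the law of the net trade of an agent who makes maximizing offers, which are accepted exactly on $A(s')$. As responder, she rejects everything in the public regime, and she accepts the offers with $f(-z)>0$ in the private regime.

Here and below we use the following selection theorem. Suppose that an upper semicontinuous function is maximized over the nonempty sections of a closed subset of $X\times Z$, where $X$ is metrizable and $Z$ is compact. Then a Borel maximizer exists (Bertsekas and Shreve 1978, Proposition 7.33). In the private regime we apply it to $a(z)f(z)^+$, and choose $z=0$ when the maximum is zero.

For $\eta\in(0,1)$, let $z^\eta=(1-\eta)z-\eta B\mathbf 1$ if $B<\infty$, and $z^\eta=z-\eta\mathbf 1$ otherwise. Then $z^\eta\in Z$ and $z^\eta\le z$, with $z^\eta=z$ only if $z=-B\mathbf 1$. Regularity gives
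$$W(s')>0\text{ and }z\in A(s')\quad\Longrightarrow\quad W(s'-z^\eta)>W(s').\tag{A.3}$$

**Lemma A.4.** *In a steady-state equilibrium, the following hold for every $s=(k,x)\in S$.*

- *(i) $V(s)=W(s)+H(f_s)$, and $H(f_s)\le1-\delta_k$.*
- *(ii) There is $G_s\in\mathcal G$, Borel in $s$, such that $\int f_s\,dG_s=H(f_s)$ and $f_s\ge0$ holds $G_s$-almost surely.*
- *(iii) $\int f^+dP_s\le2H(f)$ for every test function $f$.*

*Proof.* Offers outside $A(s')$ are rejected, so a proposer's expected gain is at most $H_0(f_s)$. By (A.3) and continuity, she can approach this bound. Her equilibrium gain therefore equals it. In the private regime, a responder's expected gain is $\int f_s(-z)^+d\gamma$.

In the public regime, a responder gains nothing. To see this, suppose that a proposer $s'$ with $W(s')>0$ optimally offers $z$ with $W(s-z)>W(s)$. The offer is accepted, so $W(s'+z)\ge W(s')>0$. By monotonicity, some $z_i$ is negative. After a small increase in $z_i$, the offer is still in $Z$ and still strictly acceptable. It is strictly better for the proposer, a contradiction.

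This proves the equation in (i). The inequality follows from $W\ge\delta V$ and $V\le1$.

For (ii), take $G_s=P_s$ in the private regime. In the public regime, take the law of the net trade of an agent who makes her equilibrium offers and rejects all offers she receives.

In the private regime, (iii) follows from (ii) and (A.1). In the public regime, trades made as proposer contribute at most $H(f)$. As responder to $s'$, the agent receives $-z$, where $W(s'+z)\ge W(s')$. This says that $-z\in A(s')$, so these trades also contribute at most $H(f)$. ∎

## Appendix B. Existence of Steady-State Equilibrium

In this appendix $B<\infty$ and the discount factors are fixed. Functions carry the topology of locally uniform convergence, and finite measures carry the weak topology.

### B.1. A Compact Set of Value Functions

Let $\mathcal F_k$ be the set of functions
$$x\mapsto\int\delta_k^t\,u_k(x+y)\,\vartheta(dt,dy),$$
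where $\vartheta$ is a subprobability on $\{(t,y):t\in\{0,1,\dots\},\ |y|\le Bt\}$. The part of this space with $t\le t_0$ is compact, and the rest contributes at most $\delta_k^{t_0}$. Hence $\mathcal F_k$ is compact and convex.

Let $\mathcal S_k$ be the set of pointwise suprema of nonempty subfamilies of $\mathcal F_k$. By compactness, $w\in\mathcal S_k$ if and only if, for each $x$, some $f\in\mathcal F_k$ satisfies $f\le w$ and $f(x)=w(x)$. It follows that $\mathcal S_k$ is convex, closed, bounded and equicontinuous, and hence compact. Its members inherit regularity from those of $\mathcal F_k$. Thus
$$\mathcal W=\{W\ge u:W(k,\cdot)\in\mathcal S_k\text{ for all }k\}$$
is a nonempty compact convex set of regular functions.

Call $(W,\mu,\gamma)$ *admissible* if $W\in\mathcal W$ and $\mu\{W\ge c/2\}=1$. For an admissible triple, define
$$\Gamma(s)=H_0(f_s),\qquad V(s)=W(s)+H(f_s),\qquad\Phi=\max\{u,\delta V\}.$$

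**Lemma B.1.** *We have $\Phi\in\mathcal W$. If a sequence of admissible triples converges, its limit is admissible, and $\Gamma$, $V$ and $\Phi$ converge to those of the limit.*

*Proof.* For $z\in Z$, the function $\delta_kW(k,\cdot+z)$ lies in $\mathcal S_k$. By compactness and convexity, so does its average under any $G$. By (A.2), $\delta_kV(k,\cdot)$ is a supremum of such averages. Since $u_k\in\mathcal F_k$, we get $\Phi\in\mathcal W$.

Admissibility passes to the limit because it says that $\int(c/2-W)^+d\mu=0$. Now let $s_n\to s$. We show that $\Gamma_n(s_n)\to\Gamma(s)$.

In the public regime, let $s'_n\to s'$ with $W(s')>0$. Limits of points of $A_n(s'_n)$ lie in $A(s')$. Conversely, if $z\in A(s')$, then $z^\eta\in A_n(s'_n)$ for large $n$, by (A.3). The proposer's maximal gain at $(s_n,s'_n)$ therefore converges to that at $(s,s')$. The gains are bounded and $\mu_n\to\mu$, so their integrals converge.

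In the private regime, the portmanteau theorem gives $\limsup a_n(z_n)\le a(z)$ whenever $z_n\to z$. Together with (A.3), it also gives $\liminf a_n(z^\eta)\ge a(z)$. These imply convergence of the maxima. The term involving $\gamma_n$ converges as well. ∎

### B.2. Outcomes of One Period

Let $(W,\mu,\gamma)$ be admissible, and let $m$ be a positive multiple of $\mu$. Let $\pi$ be a probability on $S\times S\times Z\times\{0,1\}$. Its coordinates $(s,s',z,e)$ are the proposer, the responder, the offer and the response. The stock after trade is
$$m^+=(1-2\lambda)m+\lambda m(S)\big[\mathrm{Law}_\pi(s+ez)+\mathrm{Law}_\pi(s'-ez)\big].$$
An *outcome* is a pair $(\pi,\xi)$, where $\xi$ is the measure of agents who stay, such that:

1. $(s,s')$ has law $\mu\otimes\mu$, and in the private regime $s'$ is independent of $(s,z)$;
2. $(2e-1)[W(s'-z)-W(s')]\ge0$ almost surely;
3. $\int e f_s(z)\,d\pi=\int\Gamma\,d\mu$;
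4. $0\le\xi\le m^+$, the measure $\xi$ is carried by $\{\delta V\ge u\}$, and $m^+-\xi$ is carried by $\{\delta V\le u\}$.

Outcomes exist: use Borel maximizing offers and accept ties. For fixed data the conditions are linear, so the set of outcomes is convex. By Lemma B.1, the conditions are preserved when the data and the outcomes converge.

**Lemma B.2.** *Suppose that $W=\Phi$, that $(\pi,\xi)$ is an outcome, and that $\gamma$ is the law of $z$ under $\pi$. Then some strategy profile satisfies Definition 4.3(ii) against $\mu$, has values $V$ and $W$, and has $mQ=\xi$.*

*Proof.* In the public regime, let responders accept exactly the offers in $A(s')$. Let proposers draw their offers from the conditional law of $ez$ given $(s,s')$. By conditions 1–3, these offers are optimal for almost every pair. For the remaining pairs, use a Borel maximizer.

In the private regime, let proposers report their states truthfully and draw $z$ from its conditional law given $s$. Responders follow their strict preferences. An indifferent responder accepts with probability $\pi(e=1\mid s,s',z)$ after the claim $s$, and with probability one if no claim is made. No offer and claim yields more than $\Gamma(s)$. By condition 3, almost every proposer obtains $\Gamma(s)$. Let the others make no claim and use a Borel maximizer.

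Agents leave if $u>\delta V$. They stay with probability $d\xi/dm^+$ if $u=\delta V>0$, and they stay in all other cases. Trades do not lower $W$, so $m^+$ is carried by $\{W\ge c/2\}$. Condition 4 now gives $mQ=\xi$.

A responder's expected gain is as computed in Lemma A.4. Thus $V$ and $W$ solve the Bellman equations of each agent's decision problem, and the profile attains the maximum at every node. Payoffs are bounded and discounted, so the profile is optimal and has these values. ∎

### B.3. Proof of Theorem 1

For $N\ge2$, choose continuous compactly supported functions $\chi_N:S\to[0,1-1/N]$ that tend to $1$ locally uniformly. Choose a continuous $\psi:[0,1]\to[0,1]$ that equals $0$ on $[0,c/2]$ and $1$ on $[c,1]$. Let $S_N$ be the compact set of states $s+z$ with $z\in Z$ and $s$ in the support of $\chi_N$ or of $\nu$.

Consider the compact convex set of triples $(W,\xi,\gamma)$ in which $W\in\mathcal W$, $\xi$ is a measure on $S_N$ of mass at most $N$, and $\gamma$ is a probability on $Z$. Given such a triple, put
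$$m=\nu+\chi_N\,\psi(W)\,\xi,\qquad\mu=m/m(S).$$
Then $1\le m(S)\le N$, and $(W,\mu,\gamma)$ is admissible. Map the triple to the set of all $(\Phi,\xi',\mathrm{Law}_\pi(z))$ such that $(\pi,\xi')$ is an outcome.

This correspondence maps the set into itself, and it has nonempty convex values and a closed graph. Any such correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point (Glicksberg 1952). Index the objects at a fixed point by $N$, and let $Q_N$ come from Lemma B.2. Then
$$m_N=\nu+\chi_N\,\psi(W_N)\,(m_NQ_N).$$
Iterating, and using $\chi_N\le1-1/N$, gives $m_N\le\sum_t\nu Q_N^t$.

By Lemma A.1, $\nu Q_N^t$ is carried by $\{W_N\ge c\}$ and has mass at most $(1-c/2)^{\lfloor t/T\rfloor}$. It is also supported within distance $Bt$ of the endowments. Hence the measures $m_N$ are uniformly bounded and tight, and so are $\pi_N$ and $\xi_N$. Moreover, $\psi(W_N)=1$ holds $\xi_N$-almost everywhere.

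Pass to a subsequence along which all these objects converge. In the limit, $W=\Phi$, the pair $(\pi,\xi)$ is an outcome, $\gamma$ is the law of $z$, and $m=\nu+\xi$ is carried by $\{W\ge c\}$. Lemma B.2 gives an optimal profile with $m=\nu+mQ$. By Lemma A.1, the mass of $mQ^t$ tends to zero, so $m=\sum_t\nu Q^t$. Finally, $W$ is regular, and feasibility follows from Lemma A.2. ∎

## Appendix C. Convergence to Walrasian Equilibrium

Constants in this appendix may depend on the economy, $\lambda$ and $B$. They do not depend on the discount factors or on the equilibrium.

### C.1. A Bound on Arbitrage

For $B<\infty$ and $p\in\Delta$, let $h(p)$ be the value of $H$ at the function $z\mapsto p\cdot z$.

**Proposition C.1.** *Let $B<\infty$. There is a constant $C$ such that every steady-state equilibrium admits $p\in\Delta$ with $p\ge C^{-1}\mathbf 1$ and $h(p)\le C\varepsilon$.*

*Proof.* Suppose not. Then, for each $n\ge\ell$, there is an equilibrium in which $h^n(p)>n\varepsilon^n$ on $\Delta_n=\{p\in\Delta:p\ge n^{-1}\mathbf 1\}$. Passing to a subsequence, assume that $\varepsilon^n=1-\delta^n_k$ for a fixed $k$. Write $w^n=W^n(k,\cdot)$.

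By (A.2) and the minimax theorem, some $G^n\in\mathcal G^n$ has a mean $g^n$ with $p\cdot g^n>n\varepsilon^n$ for all $p\in\Delta_n$. In particular, $|g^n|>n\varepsilon^n$. Along a subsequence, $d^n=g^n/|g^n|$ converges to some $d$ with $|d|=1$. We have $p\cdot d\ge0$ for every $p\gg0$, so $d\ge0$.

Define the continuous function
$$\varphi^n(z)=\int_{\mathbb R^\ell}[w^n(x+z)-w^n(x)]^+e^{-|x|}\,dx,$$
and let $I=\int e^{-|x|}dx$. A change of variables gives
$$\varphi^n(y+z)\le\varphi^n(y)+e^{|y|}\varphi^n(z).\tag{C.1}$$
By Lemma A.4(i), (A.1) and Fubini's theorem, $\int\varphi^n\,dG^n\le I\varepsilon^n$.

**Claim.** *For every $\eta>0$ there are vectors $y^n$ such that $\varphi^n(y^n)\to0$ and $y^n\ge d-2\eta\mathbf 1$ for large $n$.*

*Proof of the claim.* Let $J=\ell+2$. Apply Carathéodory's theorem to the mean of $(z,\varphi^n(z))$ under $G^n$, and divide by $|g^n|$. We obtain $z_1,\dots,z_J\in Z$ and $t_1,\dots,t_J\ge0$, depending on $n$, with
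$$\sum_jt_jz_j=d^n,\qquad\sum_jt_j\varphi^n(z_j)\le I/n.$$

Fix an integer $L\ge2$ with $JB/L\le\eta$. Dirichlet's simultaneous approximation theorem gives an integer $r\in[1,L^J]$ and integers $N_j$ with $|rt_j-N_j|\le1/L$. These satisfy $0\le N_j\le2rt_j$. Put $y^n=\sum_jN_jz_j$. Then $|y^n-rd^n|\le\eta$. Since $1\le r\le L^J$ and $d^n\to d\ge0$, we have $y^n\ge d-2\eta\mathbf 1$ for large $n$.

Order the summands of $y^n$ by placing the $i$-th copy of $z_j$ at time $i/N_j$, breaking ties arbitrarily. In a partial sum that ends at time $v\in[0,1]$, the number of copies of $z_j$ is within $1$ of $vN_j$. The partial sum is therefore within $JB$ of $vy^n$. Its norm is at most $R=L^J+\eta+JB$, which does not depend on $n$. Repeated use of (C.1) gives
$$\varphi^n(y^n)\le e^R\sum_jN_j\varphi^n(z_j)\le2L^Je^RI/n\to0.$$
This proves the claim.

By feasibility and Lemma A.1, there are departure bundles $x^n$ of type $k$ with
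$$|x^n|_1\le|\bar\omega|_1/\nu_k,\qquad w^n(x^n)=u_k(x^n)\ge c.$$
Along a subsequence, $x^n\to x^*\in\mathbb R^\ell_{++}$. Choose $\eta>0$ such that $u_k(x^*+d-4\eta\mathbf 1)>u_k(x^*)$, and take $y^n$ from the claim.

Let $D$ be the cube $\{x:x^*-2\eta\mathbf 1\le x\le x^*-\eta\mathbf 1\}$. For large $n$ and all $x\in D$,
$$w^n(x)\le w^n(x^n)=u_k(x^n),\qquad w^n(x+y^n)\ge u_k(x^*+d-4\eta\mathbf 1).$$
Hence
$$\liminf\varphi^n(y^n)\ge\big[u_k(x^*+d-4\eta\mathbf 1)-u_k(x^*)\big]\int_De^{-|x|}dx>0,$$
which contradicts the claim. ∎

### C.2. Wealth in the Market

**Lemma C.2.** *Let $B<\infty$, and let $p$ be as in Proposition C.1. There is a constant $M>0$ such that $\int(p\cdot x)^+d\mu\le M$.*

*Proof.* Follow a random entrant, with stay $\tau$ and net trades $z_1,\dots,z_\tau$. She starts her periods with holdings $\omega_k+z_1+\dots+z_t$, for $t=0,\dots,\tau-1$. Hence $m(S)=\mathbb E\tau$, and
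$$\int(p\cdot x)^+dm\le\max_k|\omega_k|\;\mathbb E\tau+\mathbb E\sum_{j=1}^\tau(p\cdot z_j)^+(\tau-j).$$
Given her history through the $j$-th trade, the expectation of $\tau-j$ is at most $2T/c$, by Lemma A.1. By Lemma A.4(iii),
$$\mathbb E\sum_{j=1}^\tau(p\cdot z_j)^+\le2h(p)\,\mathbb E\tau.$$
Dividing by $\mathbb E\tau$ gives the bound $\max_k|\omega_k|+4Th(p)/c$. This is bounded by a constant, because $h(p)\le C\varepsilon$ and $T\varepsilon\le1+\log(2/c)$. ∎

### C.3. Acceptance of Small Trades

**Lemma C.3.** *Suppose that Assumption 2 holds. Each steady-state equilibrium admits a Borel set $S_0$ with $\mu(S_0)\ge1/2$ and a Borel map $q:S_0\to\Delta$ with the following property. For every $\eta>0$ there is a constant $r>0$ such that*
$$s\in S_0,\quad|z|\le r,\quad q(s)\cdot z\ge\eta|z|\quad\Longrightarrow\quad W(s+z)\ge W(s).$$

*Proof.* Fix $s=(k,x)$ with $W(s)\ge c$. Define a process by $x_0=x$, with increment $x_{t+1}-x_t$ drawn from $G_{(k,x_t)}$. Stop it at the first time $\sigma\ge0$ at which $W(k,x_t)=u_k(x_t)$.

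By Lemma A.4(i) and (ii), the stopped process $\delta_k^tW(k,x_t)$ is a bounded martingale. The set $\mathcal G$ does not depend on holdings, and $W\ge\delta V$. So, for every $z\in\mathbb R^\ell$, the stopped process $\delta_k^tW(k,x_t+z)$ is a supermartingale.

Define the subprobability $\theta_s(E)=\mathbb E[\delta_k^\sigma;\ \sigma<\infty,\ x_\sigma\in E]$, which is Borel in $s$. Then $W(s)=\int u_k\,d\theta_s$, and
$$W(s+z)-W(s)\ge\int[u_k(y+z)-u_k(y)]\,\theta_s(dy).\tag{C.2}$$
The mass of $\theta_s$ is at least $c$. Since $W$ does not fall along the process, $\theta_s$ is carried by the closed set $D_k=\{u_k\ge c\}\subset\mathbb R^\ell_{++}$. Put
$$g(s)=\int\nabla u_k\,d\theta_s,\qquad q(s)=g(s)/|g(s)|_1.$$
The estimates below show that $g$ is finite on $S_0$.

*Case 1: Assumption 2(b) holds.* Let $S_0=\{W\ge c\}$. Applying the assumption with $\eta=1/2$ and $z=r\mathbf 1$ shows that $|\nabla u_k|_1\le2/r$ on $D_k$. For arbitrary $\eta$, integrate the assumption against $\theta_s$ and use (C.2). For $|z|\le r$, this gives
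$$W(s+z)-W(s)\ge|g(s)|_1\big(q(s)\cdot z-\eta|z|\big),\tag{C.3}$$
as required.

*Case 2: Assumption 2(a) holds.* Take $p$, $C$ and $M$ from Proposition C.1 and Lemma C.2. Let
$$S_0=\{(k,x):W(k,x)\ge c,\ p\cdot x\le2M\}.$$
By Markov's inequality, $\mu(S_0)\ge1/2$.

Let $\kappa=\min\{1/B,1/(2C)\}$. Since $e^v\le1+2v^+$ for $v\le1$, every $G\in\mathcal G$ satisfies
$$\delta_k\int e^{\kappa p\cdot z}dG\le(1-\varepsilon)\big(1+2\kappa h(p)\big)\le1.$$
Thus the stopped process $\delta_k^te^{\kappa p\cdot x_t}$ is a nonnegative supermartingale. On $D_k$ we have $p\cdot y\ge|y|/C$. With $b=\kappa/C$, it follows that
$$\int e^{b|y|}\,\theta_s(dy)\le e^{2\kappa M}\qquad\text{for all }s\in S_0.\tag{C.4}$$

Next, there is a constant $C'$ such that
$$|u_k(y+z)-u_k(y)|\le C'e^{b|y|/2}|z|\qquad\text{for }y\in D_k,\ |z|\le1.$$
If $u_k\ge c/2$ on the segment from $y$ to $y+z$, this follows directly from Assumption 2(a). Otherwise, apply that assumption up to the first point of the segment at which $u_k=c/2$. The change in utility up to that point is at least $c/2$, while the total change is at most $1$. So the bound holds with an extra factor $2/c$.

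Consequently the remainder
$$\frac{|u_k(y+z)-u_k(y)-\nabla u_k(y)\cdot z|}{|z|}$$
is at most a constant times $e^{b|y|/2}$. By (C.4), its integral over $\{|y|>R\}$ is at most a constant times $e^{-bR/2}$. On the compact set $D_k\cap\{|y|\le R\}$, it tends to zero uniformly as $z\to0$. Its integral against $\theta_s$ therefore tends to zero as $z\to0$, uniformly over $s\in S_0$ and over all equilibria.

Finally, (C.4) gives a constant $R$ with $\theta_s\{|y|\le R\}\ge c/2$. Since $\nabla u_k$ is continuous and nonzero on $D_k\cap\{|y|\le R\}$, the norm $|g(s)|_1$ is bounded below by a positive constant. Together with (C.2), these facts give (C.3) for a sufficiently small constant $r$. ∎

### C.4. Proof of Theorem 2

The allocations $\rho^n$ are carried by $K\times\mathbb R^\ell_+$ and have means at most $\bar\omega$, so they are tight. Take a subsequence along which $\rho^n\to\rho$.

Let $S_0^n$ and $q^n$ come from Lemma C.3. The images under $q^n$ of the restrictions of $\mu^n$ to $S_0^n$ are measures on $\Delta$ with mass between $1/2$ and $1$. Pass to a further subsequence along which they converge, and let $q$ be a point in the support of the limit. Define
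$$v_k=\sup\{u_k(y):q\cdot y\le q\cdot\omega_k\}\ge c.$$

**Claim.** *For every $k$, $\liminf W^n(k,\omega_k)\ge v_k$.*

*Proof of the claim.* Let $d\in\mathbb R^\ell$ satisfy $q\cdot d<0$, and put $\eta=-q\cdot d/(2|d|)$. The set
$$U=\{q'\in\Delta:-q'\cdot d>\eta|d|\}$$
is a relatively open neighborhood of $q$. Hence $\liminf\mu^n\{s\in S_0^n:q^n(s)\in U\}>0$.

Take $r$ from Lemma C.3, and fix an integer $N$ with $|d|/N\le\min\{r,B\}$. Let $z=d/N$. By that lemma, $z\in A^n(s)$ for every $s\in S_0^n$ with $q^n(s)\in U$. Thus $\liminf a^n(z)>0$. By (A.1) and Lemma A.4(i),
$$\sup_x\big[W^n(k,x+z)-W^n(k,x)\big]\le\frac{1-\delta_k^n}{\lambda a^n(z)}\to0.$$
Applying this bound $N$ times gives
$$W^n(k,\omega_k)\ge W^n(k,\omega_k+d)-o(1)\ge u_k(\omega_k+d)-o(1).$$
The claim follows by taking the supremum over $d$ and using continuity of $u_k$.

By Lemma A.1, $u_k(x)\ge W^n(k,\omega_k)$ for $\rho^n$-almost every $(k,x)$. The claim then gives $u_k(x)\ge v_k$ for $\rho$-almost every $(k,x)$. Such a bundle is strictly positive. It also satisfies $q\cdot x\ge q\cdot\omega_k$, since otherwise a slightly larger bundle would be affordable and have utility above $v_k$.

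On the other hand, Fatou's lemma gives $\int x\,d\rho\le\bar\omega$. Therefore $q\cdot x=q\cdot\omega_k$ and $u_k(x)=v_k$ almost surely. Since utility is strictly increasing at $x$, this forces $q\gg0$. The vector $\bar\omega-\int x\,d\rho$ is nonnegative and has value zero at $q$, so it is zero. Hence $\rho$ is Walrasian, which proves (i).

Let $X^n$ be the final bundle of an entrant of type $k$. Then
$$W^n(k,\omega_k)\le V^n(k,\omega_k)=\mathbb E\big[(\delta_k^n)^{\tau-1}u_k(X^n)\big]\le\mathbb E\,u_k(X^n)\to v_k.$$
By the claim, $V^n(k,\omega_k)\to v_k$. Since $u_k(X^n)\ge c$,
$$c\,\mathbb E\big[1-(\delta_k^n)^{\tau-1}\big]\le\mathbb E\,u_k(X^n)-V^n(k,\omega_k)\to0.$$
The number $v_k$ is determined by $\rho$, and every subsequence has a further subsequence to which the argument applies. This proves (ii) and (iii). ∎
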